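\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On a Vector-host Epidemic Model in which\\[4pt] Infection Changes the Movement of Vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a reaction-diffusion vector-host model in which uninfected and infected vectors have diffusion rates $\delta_2(x)$ and $\delta_3(x)$. For $\delta_2\equiv\delta_3$, Magal, Webb and Wu proved that the basic reproduction number $R_0$ determines the global dynamics. We extend their theorem, including the case $R_0=1$, to small $1/\delta_2-1/\delta_3$, and to arbitrary diffusion rates when the reaction coefficients are constant. We then show that no unconditional extension exists: whenever $\delta_2\not\equiv\delta_3$, the reaction coefficients can be chosen so that $R_0$ takes any prescribed positive value and there are arbitrarily many endemic equilibria.
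\end{abstract}

\section{Introduction}

Fitzgibbon, Morgan and Webb \cite{FMW} introduced a diffusive vector-host model for the 2015--2016 Zika outbreak in Rio de Janeiro. Magal, Webb and Wu \cite{MWW} proved that its disease free equilibrium is globally stable if $R_0\le1$, and that it has a unique, globally stable endemic equilibrium if $R_0>1$. Their theorem has since been extended to seasonal coefficients \cite{LZ,WQZ}, to Dirichlet and Robin boundary conditions \cite{W,WQZ}, and to a variable population of susceptible hosts \cite{WLZ}.

These works assume that infection does not change the movement of a vector. The total vector density then solves a scalar logistic equation, and the problem reduces to a monotone system. Experiments on \emph{Aedes aegypti}, however, indicate that locomotor activity is increased by dengue infection \cite{LC} and decreased by Zika infection \cite{Pa}. In SIS models, unequal diffusion rates can produce multiple endemic equilibria \cite{CS} and periodic solutions \cite{LSZZ}. Our aim is to determine how far the theorem of \cite{MWW} depends on equal diffusion.

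Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded smooth domain. Denote by $H$, $S$ and $I$ the densities of infected hosts, uninfected vectors and infected vectors. With $N=S+I$ and $L_j=-\nabla\cdot\delta_j(x)\nabla$, the model is
\begin{equation}\label{main}
\left\{
\begin{aligned}
H_t+L_1H&=-\lambda(x)H+a(x)I,\\
S_t+L_2S&=-\sigma(x)SH+\beta(x)N-\mu(x)NS,\\
I_t+L_3I&=\sigma(x)SH-\mu(x)NI,
\end{aligned}\right.\qquad x\in\Omega,\ t>0,
\end{equation}
with initial data in $C(\bar\Omega;\mathbb R^3_+)$. Every equation on $\Omega$ carries the homogeneous Neumann condition, and solutions are strong solutions. The functions $\delta_j\in C^1(\bar\Omega)$ and $\lambda,\sigma,\beta,\mu\in C(\bar\Omega)$ are strictly positive, and $a\in C(\bar\Omega)$ is nonnegative and nontrivial. The model of \cite{MWW} is the case $\delta_3=\delta_2$, $a=\sigma_1H_u$, $\sigma=\sigma_2$.

The nontrivial disease free equilibrium is $E_1=(0,V,0)$, where $V$ is the unique positive solution of $L_2V=\beta V-\mu V^2$. An \emph{endemic equilibrium} (EE) is a nonnegative equilibrium with $I\not\equiv0$; all its components are then positive. Put
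\[
G=(L_1+\lambda)^{-1}a,\qquad R_0=r\big(G(L_3+\mu V)^{-1}\sigma V\big),
\]
where $r$ is the spectral radius on $C(\bar\Omega)$. For $\delta_3=\delta_2$ this is the number defined in \cite{MWW}. We say that \eqref{main} has the \emph{threshold property} if the following hold in $C(\bar\Omega;\mathbb R_+^3)$.
\begin{itemize}
\item If $R_0\le1$, then $E_1$ is stable and attracts every solution with $N(\cdot,0)\not\equiv0$.
\item If $R_0>1$, then there is exactly one EE. It is stable and attracts every solution with $N(\cdot,0)\not\equiv0$ and $(H+I)(\cdot,0)\not\equiv0$.
\end{itemize}

In section 2, we reduce the threshold property to a statement about solutions defined for all negative times. In section 3, we prove the property when $\|1/\delta_2-1/\delta_3\|_\infty$ is small (Theorem \ref{thm:near}). This covers equal rates, nearby rates, and large rates with an arbitrary ratio. The required smallness is uniform as $R_0$ crosses $1$, where perturbation theorems for linearly stable equilibria, such as \cite{SW}, do not apply. In section 4, we prove the property for all $\delta_1(x),\delta_2(x),\delta_3(x)$ when the reaction coefficients are constant (Theorem \ref{thm:const}).

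It is then natural to ask whether the threshold property always holds. In section 5, we show that it can fail for \emph{every} pair $\delta_2\not\equiv\delta_3$, on every domain and at every value of $R_0$, and that the number of EE can be arbitrarily large (Theorem \ref{thm:many}). Thus the threshold property holds for all reaction coefficients if and only if $\delta_2\equiv\delta_3$.

The idea of the construction is as follows. The vectors live in a ball which barely supports them and which is surrounded by a region of strong crowding. If $\delta_2\neq\delta_3$, a very low prevalence changes the rate of escape from the ball enough to change the population by a large factor. The population in turn controls the mortality of infected vectors in a thin layer around the ball. By placing the transmission in this layer, we make its efficiency an oscillating function of the density of infected hosts.

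\section{Equilibria and a criterion for global stability}

We write $\|\cdot\|$ for the supremum norm. Fix $K\ge1$ such that
\begin{equation}\label{K}
K^{-1}\le\beta,\ \mu,\ \sigma,\ G1\le K,\qquad \min\delta_j\ge K^{-1},\quad \max\delta_j\le K\min\delta_j\quad(j=2,3).
\end{equation}
Such a $K$ always exists. Note that $\min(a/\lambda)\le G1\le\max(a/\lambda)$, and that \eqref{K} puts no upper bound on the diffusion rates. In sections 2 and 3, the letters $c,C,\gamma$ denote positive constants depending only on $\Omega$ and $K$.

We use three standard facts. In the first two, $j=2,3$.
\begin{itemize}
\item[(E1)] If $u_t+L_ju=f$ on $\Omega\times(t-1,t]$, then $\|u(\cdot,t)\|_{C^\gamma(\bar\Omega)}\le C(\|u\|+\|f\|)$.
\item[(E2)] If $u\ge0$ and $u_t+L_ju\ge-Mu$ there, then $u(\cdot,t)\ge ce^{-M}\int_\Omega u(\cdot,t-1)$.
\item[(E3)] Let $j=1,2,3$, let $q(x,t)$ lie between two positive constants, and let $\theta\ge0$. If $u$ is bounded and $u_t+L_ju+qu\le-\theta$ on $\Omega\times(-\infty,0]$, then $u\le-\theta/\sup q$.
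\end{itemize}
Facts (E1) and (E2) are the De Giorgi--Nash estimate and Moser's Harnack inequality (see \cite{Li}), applied after rescaling time by $\min\delta_j$. For (E3), compare $u+\theta/\sup q$ with a decaying exponential started at time $t_0$, and let $t_0\to-\infty$.

Since $V$ is a positive eigenfunction of $L_2-\beta+\mu V$ with eigenvalue zero,
\begin{equation}\label{ray}
\int_\Omega\delta_2|\nabla u|^2\ge\int_\Omega(\beta-\mu V)u^2,\qquad u\in H^1(\Omega).
\end{equation}
The Krein--Rutman theorem gives strictly positive solutions of the eigenvalue problem for $R_0$ and of its adjoint:
\begin{align}
(L_1+\lambda)\varphi&=a\psi,&(L_3+\mu V)\psi&=\sigma V\varphi/R_0,\label{eig}\\
(L_1+\lambda)\varphi^*&=\sigma V\psi^*/R_0,&(L_3+\mu V)\psi^*&=a\varphi^*.\label{adj}
\end{align}

\begin{lemma}\label{lem:bound}
All solutions of \eqref{main} are global. There are $c_0,C_0>0$, depending only on $\Omega$ and $K$, such that every solution with $N(\cdot,0)\not\equiv0$ satisfies $S\ge2c_0$ and $H+N\le C_0-1$ for large $t$.
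\end{lemma}
\begin{proof}
Where $S\ge K^2$ we have $S_t+L_2S\le-S(S-K^2)/K$. So $S$ is bounded, and
\[
I_t+L_3I\le K\|S(\cdot,t)\|H-I^2/K .
\]
This inequality and the equation for $H$ form a cooperative system, for which $(mG1,m)$ is an upper solution when $m$ is large. Hence the solution is global and bounded, and $\limsup_{t\to\infty}\|S(\cdot,t)\|\le K^2$. By comparison, the upper limits $H^\infty,I^\infty$ of $\|H(\cdot,t)\|,\|I(\cdot,t)\|$ satisfy $H^\infty\le KI^\infty$ and $(I^\infty)^2\le K^4H^\infty$. Thus $I^\infty\le K^5$ and $H^\infty\le K^6$.

By (E1), there is $m_0=m_0(\Omega,K)>0$ such that, for large $t$, $\int N\le m_0$ implies $N\le1/(2K^2)$. In that case
\[
\frac d{dt}\int_\Omega N=\int_\Omega N(\beta-\mu N)\ge\frac1{2K}\int_\Omega N .
\]
So $\int N\ge m_0$ eventually. Applying (E2) to $S$ and to $I$ gives $N\ge c$. Then $S_t+L_2S\ge c-CS$, which gives the lower bound for $S$.
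\end{proof}

Call a nonnegative solution on $\bar\Omega\times(-\infty,0]$ \emph{admissible} if $S\ge c_0$ and $H+N\le C_0$. Every equilibrium with $N\not\equiv0$ is admissible. If a solution has $N(\cdot,0)\not\equiv0$ and $t_m\to\infty$, then by parabolic estimates its translates by $t_m$ subconverge, locally uniformly, to an admissible solution.

An admissible solution with $I\equiv0$ equals $E_1$. Indeed, $H\equiv0$ by (E3), and \eqref{ray} gives $\frac d{dt}\int(S-V)^2\le-c\int(S-V)^2$ on $(-\infty,0]$.

To construct equilibria we use the vector problem with a given function $H\ge0$:
\begin{equation}\tag{$P_H$}
L_2S=\beta N-\mu NS-\sigma HS,\qquad L_3I=\sigma HS-\mu NI,\qquad S>0,\ I\ge0 .
\end{equation}

\begin{lemma}\label{lem:map}
Let $M>0$ and $\mathcal H=\{H\in C(\bar\Omega):0\le H\le M\}$. There are a nonempty closed bounded convex set $\mathcal U\subset C(\bar\Omega)$ and a continuous map
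\[
\mathcal H\times\mathcal U\ni(H,U)\longmapsto(S,I,U')\in C(\bar\Omega;\mathbb R_+^2)\times\mathcal U
\]
with precompact range, such that if $U'=U$, then $(S,I)$ solves $(P_H)$ and $I^2\le K^4M$.
\end{lemma}
\begin{proof}
For $\theta\in(0,1)$ let $\mathcal U=\{\theta\le U\le K^2+K^4M/\theta\}$, and define
\[
(L_2+\mu U+\sigma H)S=\beta U,\qquad(L_3+\mu U)I=\sigma HS,\qquad U'=\max\{S+I,\theta\}.
\]
Then $0<S\le K^2$ and $0\le I\le K^4M/\theta$, so $U'\in\mathcal U$. Continuity and compactness follow from elliptic estimates.

Suppose $U'=U$. Then $U\ge I$, so $I^2\le K^4M$ by the maximum principle. In particular $U$ is bounded independently of $\theta$. Integrating the sum of the two equations gives $\int U(\beta-\mu N)=0$, so $\|N\|\ge K^{-2}$. By (E1) and (E2), $N\ge c_M>0$ with $c_M$ independent of $\theta$. If we choose $\theta<c_M$, then $U=N$.
\end{proof}

\begin{lemma}\label{lem:pers}
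If $R_0>1$, then an EE exists. Moreover, $\liminf_{t\to\infty}\min I(\cdot,t)>0$ whenever $N(\cdot,0)\not\equiv0$ and $(H+I)(\cdot,0)\not\equiv0$.
\end{lemma}
\begin{proof}
Choose $\theta>0$ so small that $\tilde\psi=\psi^*-\theta>\psi^*/R_0$ on $\bar\Omega$. Let $\Phi=\int(\varphi^*H+\tilde\psi I)$. By \eqref{adj},
\begin{equation}\label{Phi}
\Phi'=\int_\Omega\sigma\big(S\tilde\psi-V\psi^*/R_0\big)H+\int_\Omega\mu\big(\theta V-(N-V)\tilde\psi\big)I .
\end{equation}
The coefficients of $H$ and $I$ are bounded, and they are positive near $E_1$. In particular $\Phi>0$ and $\Phi'/\Phi$ is bounded.

Suppose $\inf\Phi=0$, and let $t_m$ be the first time at which $\Phi=1/m$. Then $t_m\to\infty$, $\Phi'(t_m)\le0$, and $\Phi(t_m+t)\to0$ for each $t\le0$. The translates by $t_m$ therefore converge to $E_1$, and \eqref{Phi} gives $\Phi'(t_m)>0$ for large $m$. This contradiction shows $\inf\Phi>0$.

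If $\min I(\cdot,t_m)\to0$ along some sequence $t_m\to\infty$, we obtain an admissible solution for which $I(\cdot,0)$ has a zero. By the strong maximum principle it has $I\equiv0$, so it is $E_1$. This contradicts $\inf\Phi>0$.

For existence, take $M>K^3\sqrt M+1$ and $\epsilon\in(0,1)$. By Schauder's theorem, the map $(H,U)\mapsto(\min\{GI+\epsilon,M\},U')$ has a fixed point. By Lemma \ref{lem:map} it satisfies $(P_H)$ and $H=GI+\epsilon$. For this triple, the right side of \eqref{Phi} equals $-\epsilon\int\lambda\varphi^*<0$, so the triple lies outside a fixed neighborhood of $E_1$. As $\epsilon\to0$, a subsequence converges to a fixed point with $\epsilon=0$. This is an equilibrium with $S>0$ other than $E_1$, hence an EE.
\end{proof}

From now on, $E^*=(H^*,S^*,I^*)$ denotes $E_1$ if $R_0\le1$, and a fixed EE if $R_0>1$.

\begin{lemma}\label{lem:crit}
Suppose that every admissible solution, with $\inf I>0$ in the case $R_0>1$, equals $E^*$. Then \eqref{main} has the threshold property.
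\end{lemma}
\begin{proof}
Uniqueness of the EE is immediate. Attractivity follows from Lemmas \ref{lem:bound} and \ref{lem:pers} by taking limits of translates.

If $E^*$ is unstable, then for every small $\epsilon>0$ there are solutions whose initial data tend to $E^*$ and which first reach distance $\epsilon$ from $E^*$ at times $t_m$. By continuous dependence, $t_m\to\infty$. A limit of their translates by $t_m$ stays within distance $\epsilon$ of $E^*$ for $t\le0$. For small $\epsilon$ it is therefore admissible, with $\inf I>0$ if $R_0>1$. But it differs from $E^*$ at $t=0$, a contradiction.
\end{proof}

\section{Global dynamics when $1/\delta_2-1/\delta_3$ is small}

We prove two estimates in opposite directions. The norms are taken over $\bar\Omega\times(-\infty,0]$. The first estimate is a quantitative form of the sublinearity argument used for uniqueness in \cite{MWW}. It holds for all diffusion rates, and its constant does not degenerate at $R_0=1$.

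\begin{lemma}\label{lem:A}
Let $(H,S,I)$ be admissible, with $\inf I>0$ if $R_0>1$. Put $W=N-S^*-I^*$. Then
\[
\|H-H^*\|+\|S-S^*\|+\|I-I^*\|\le C\|W\|.
\]
\end{lemma}
\begin{proof}
Suppose $R_0>1$, and let $m=\|I^*\|$. Since $H^*=GI^*$, we have $|L_3I^*|\le Cm$ and $L_3I^*\ge-CI^*$. By (E1) and (E2), $I^*\ge cm$. Hence $cm\le H^*,I^*\le Cm$.

Let $k=\sup I/I^*$. By (E3), $H\le kH^*$. Using $S-S^*=W-(I-kI^*)-(k-1)I^*$, we find
\begin{equation}\label{ratio}
(\partial_t+L_3+\mu N+k\sigma H^*)(I-kI^*)\le k\big[(\sigma H^*-\mu I^*)W-(k-1)\sigma H^*I^*\big].
\end{equation}
If $(k-1)m>C\|W\|$ with $C$ large, the right side is at most a negative constant. Then (E3) gives $\sup(I-kI^*)<0$, contrary to the definition of $k$. Thus $(k-1)m\le C\|W\|$.

For $k'=\inf I/I^*>0$ we have $H\ge k'H^*$, and \eqref{ratio} holds for $k'$ with the inequality reversed. So $(1-k')m\le C\|W\|$. These two bounds control $I-I^*$ and $H-H^*$, and hence also $S-S^*$.

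Suppose $R_0\le1$, and normalize $\|\psi\|=1$ in \eqref{eig}. The operator defining $R_0$ maps $1$ to a function which is at least $K^{-3}$, so $R_0\ge K^{-3}$. As above, $c\le\varphi,\psi\le C$. Let $k=\sup I/\psi$. Then $H\le k\varphi$, and since $1/R_0\ge1$,
\[
(\partial_t+L_3+\mu N+k\sigma\varphi)(I-k\psi)\le k\big[(\sigma\varphi-\mu\psi)W-k\sigma\varphi\psi\big].
\]
By (E3) again, $k\le C\|W\|$, and the conclusion follows.
\end{proof}

\begin{lemma}\label{lem:B}
Suppose $\epsilon:=\|1/\delta_2-1/\delta_3\|\le1/4$. Let $(H,S,I)$ be admissible, and let $(\tilde H,\tilde S,\tilde I)$ be an equilibrium with $\tilde N=\tilde S+\tilde I\ge V-c_0/2$. Then
\[
\|N-\tilde N\|\le C\epsilon^\gamma D,\qquad\text{where }D=\|H-\tilde H\|+\|S-\tilde S\|+\|I-\tilde I\|.
\]
\end{lemma}
\begin{proof}
Assume $D>0$, and put $u=(S-\tilde S)/D$, $v=(I-\tilde I)/D$, $y=u+v$. The functions $u$, $v$, $u_t+L_2u$ and $v_t+L_3v$ are bounded by $C$. Moreover
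\begin{equation}\label{y}
y_t+L_2y-qy=(L_2-L_3)v,\qquad q=\beta-\mu(N+\tilde N)\le\beta-\mu V-c .
\end{equation}
By (E1), $y(\cdot,t)$ is bounded in a H\"older norm. By interpolation, it suffices to prove $\int y(\cdot,t)^2\le C\sqrt\epsilon$ for all $t\le0$.

\emph{Case 1: $\sqrt\epsilon\max\delta_2\le1$.} Then $|\delta_2-\delta_3|\le\sqrt\epsilon\,\delta_3$ and $\delta_3\le2\delta_2$. Let $e(t)=\int(\delta_2|\nabla u|^2+\delta_3|\nabla v|^2)$. The energy identities for $u$ and $v$ give $\int_{t-1}^te\le C$. Multiplying \eqref{y} by $y$ and using \eqref{ray}, we get
\[
\frac12\frac d{dt}\int_\Omega y^2+c\int_\Omega y^2\le\int_\Omega(\delta_2-\delta_3)\nabla v\cdot\nabla y\le2\sqrt\epsilon\,e(t).
\]
Integration from $-\infty$ gives the claim.

\emph{Case 2: $\sqrt\epsilon\max\delta_2>1$.} Then $1/\delta_2\le K\sqrt\epsilon$ and $1/\delta_3\le2K\sqrt\epsilon$. Let bars denote spatial means. The Poincar\'e inequality gives
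\[
\frac12\frac d{dt}\|u-\bar u\|_{L^2}^2+\frac c{\sqrt\epsilon}\|u-\bar u\|_{L^2}^2\le C\|u-\bar u\|_{L^2}.
\]
So $\|u-\bar u\|_{L^2}\le C\sqrt\epsilon$, and likewise for $v$. Averaging \eqref{y} now gives $\bar y'=\bar q\,\bar y+O(\sqrt\epsilon)$. Here $\bar q\le-c$, by \eqref{ray} applied to a constant. Hence $|\bar y|\le C\sqrt\epsilon$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:near}
For every $K\ge1$ there is $\epsilon_0=\epsilon_0(\Omega,K)>0$ such that \eqref{main} has the threshold property whenever \eqref{K} holds and
\[
\|1/\delta_2-1/\delta_3\|\le\epsilon_0 .
\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:B} to the admissible solution $E^*$ and the equilibrium $E_1$. For small $\epsilon_0$ it gives $S^*+I^*\ge V-c_0/2$. So Lemma \ref{lem:B} also applies with $E^*$ as the equilibrium.

Let $(H,S,I)$ be as in Lemma \ref{lem:A}, and let $D$ be its distance from $E^*$. The two lemmas give $D\le C\epsilon_0^\gamma D$. Hence $D=0$ if $\epsilon_0$ is small, and Lemma \ref{lem:crit} applies.
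\end{proof}

\section{Global dynamics for constant reaction coefficients}

If the reaction terms do not depend on $x$, then $V=\beta/\mu$ and $R_0=a\sigma/(\lambda\mu)$. In this case no relation between the diffusion rates is needed.

\begin{theorem}\label{thm:const}
If $\lambda,a,\sigma,\beta,\mu$ are positive constants, then \eqref{main} has the threshold property for all $\delta_1(x),\delta_2(x),\delta_3(x)$.
\end{theorem}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:crit}. Let $(H,S,I)$ be admissible.

Suppose $R_0\le1$, and put $m=\sup I$. By (E3), $\sigma H\le\sigma am/\lambda\le\mu m$. Therefore
\[
\big(\partial_t+L_3+\mu(N+m)\big)(I-m)\le-\mu m^2 .
\]
By (E3), $m=0$, so the solution is $E_1$.

Suppose $R_0>1$ and $\inf I>0$, and take $E^*$ to be the constant EE. By (E3), $\inf H>0$, so the solution takes values in a compact subset of $(0,\infty)^3$. Let $\mathcal W$ and $\Theta$ be the functions of Lemma \ref{lem:ode} in the appendix. Since $\mathcal W$ is a sum of convex functions of one variable, the diffusion terms do not increase $\int\mathcal W$. Thus
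\[
\frac d{dt}\int_\Omega\mathcal W(H,S,I)\le-\int_\Omega\Theta(H,S,I).
\]
As $\int\mathcal W$ is bounded, $\int\Theta\to0$ along some sequence $t_m\to-\infty$. Along this sequence the solution tends to $E^*$ in measure, so $\int\mathcal W\to0$. Since $\int\mathcal W$ is nonnegative and nonincreasing, it vanishes identically, and the solution is $E^*$.
\end{proof}

\section{Multiple endemic equilibria when $\delta_2\not\equiv\delta_3$}

In this section $\delta_1,\delta_2,\delta_3$ are fixed, with $\delta_2\not\equiv\delta_3$. Choose a ball $B=B(x_0,r_0)$ with $\bar B\subset\Omega$, so small that on $\bar B$ the function $\delta_2-\delta_3$ has no zero and $L_j|x-x_0|^2<0$ for $j=2,3$. Let $\rho\in C^\infty(\bar\Omega)$ equal $(|x-x_0|^2-r_0^2)/(2r_0)$ near $\bar B$ and be positive outside $\bar B$.

Let $\Lambda$ and $w>0$ be the principal Dirichlet eigenvalue and eigenfunction of $L_2$ in $B$, with $\int_Bw^2=1$. Let $z$ solve $L_3z=w$ in $B$, $z=0$ on $\partial B$, and put
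\[
\kappa=\Lambda\int_Bwz-1 .
\]
The number $\int_Bwz$ is the maximum of $\int_B(2wu-\delta_3|\nabla u|^2)$ over $u\in H_0^1(B)$. The same maximum with $\delta_2$ in place of $\delta_3$ is $1/\Lambda$. Since $\delta_2-\delta_3$ has a strict sign, $\kappa\ne0$. This is our only use of $\delta_2\not\equiv\delta_3$.

\subsection{The limit problem for the vectors}

Fix $b>0$ and a continuous function $s\ge0$ on $\mathbb R$ with compact support in $(1,\infty)$. For small $\eta>0$, set $\epsilon=\eta^2$, $\ell=\eta^3$, and
\begin{equation}\label{coef}
\beta=\Lambda+\epsilon b,\qquad\mu=\epsilon+\ell^{-3}\min\{1,\rho^+/\ell^2\},\qquad\sigma=\epsilon+\eta\ell^{-2}s(\rho/\ell),
\end{equation}
where $\rho^\pm=\max\{\pm\rho,0\}$. Fix a constant $h\ge0$ such that
\begin{equation}\label{A}
A:=(b+\kappa h)\Big/\int_Bw^3>0 .
\end{equation}
Let $(S,I)$ be any solution of $(P_h)$, and put $J=(L_3+\mu N)^{-1}(\sigma S)$. Then $I=hJ$, and $S=V$ if $h=0$. Constants in this subsection are independent of $\eta$ and of the solution. Limits are taken as $\eta\to0$ along arbitrary sequences of solutions, so they are uniform over all solutions.

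Divide $\Omega$ into $\Omega_1=\{\rho<\ell\}$, $\Omega_2=\{\ell\le\rho\le2\ell\}$ and $\Omega_3=\{\rho>2\ell\}$. Define the $C^{1,1}$ function $\omega$ by $\omega=3\ell-2\rho$ on $\Omega_1$, $\omega=(2\ell-\rho)^2/\ell$ on $\Omega_2$, and $\omega=0$ on $\Omega_3$. For $j=2,3$,
\begin{equation}\label{bar}
L_j\omega\ge c\ \text{ on }\Omega_1,\qquad L_j\omega\ge-C/\ell\ \text{ on }\Omega_2,\qquad L_j\omega=0\ \text{ on }\Omega_3 .
\end{equation}
We use comparison in the following form: if $L_ju<0$ almost everywhere on $\{u>0\}$, then $u\le0$. This follows on multiplying by $u^+$ and integrating.

\begin{lemma}\label{lem:in}
We have $I\le C(\sqrt\eta\,\ell+\epsilon\rho^-)$ and $S=S^0+O(\ell)$ on $\Omega$, where $S^0$ vanishes outside $B$ and $S^0\to Aw$ in $C^1(\bar B)$.
\end{lemma}
\begin{proof}
\emph{Step 1. Upper solutions.} Let $M=\max\{1,\|N\|\}$. On $\Omega_1$ we have $L_2S\le CM$. Outside $\Omega_1$ we have $L_2S\le-S^2/(2\ell^3)$ wherever $S\ge\ell$. Choosing first $C_1$ and then $C_2$ large, we get from \eqref{bar}
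\[
S\le M(C_1\omega+C_2\ell).
\]
Consequently $L_3I\le CM\epsilon$ on $\Omega_1$, and $L_3I\le CM\eta/\ell-I^2/\ell^3$ elsewhere. In the same way,
\[
I\le M(C_3\epsilon\omega+C_4\sqrt\eta\,\ell).
\]
In $B$ the equations are
\begin{equation}\label{inB}
L_2S=(\beta-\epsilon S)N-\epsilon hS,\qquad L_3I=\epsilon(hS-NI).
\end{equation}
Let $S^0$ solve $L_2S^0=L_2S$ in $B$ with $S^0=0$ on $\partial B$, and extend it by zero. Then $0\le S-S^0\le CM\ell$ on $\Omega$. The maximum principle for $(P_h)$ gives $S\le\beta/\epsilon$, so $|L_2S|\le CM$ in $B$. Hence the functions $S^0/M$ are precompact in $C^1(\bar B)$.

\emph{Step 2. An integral identity.} By the definition of $\kappa$, the function $\Lambda z-w-\kappa w$ is orthogonal to $w$. So the Dirichlet problem $(L_2-\Lambda)w_1=h(\Lambda z-w-\kappa w)$ in $B$ has a solution. Put $w_\epsilon=w+\epsilon w_1$, and let $z_\epsilon$ solve the Dirichlet problem $L_3z_\epsilon=w_\epsilon$ in $B$. By Hopf's lemma, $w_\epsilon=(1+O(\epsilon))w$, $z_\epsilon=(1+O(\epsilon))z$ and $z\le Cw$.

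Multiply the equations \eqref{inB} by $w_\epsilon$ and $\beta z_\epsilon$ respectively, integrate by parts, and add. The terms $\beta\int w_\epsilon I$ cancel, and
\[
(b-h)w_\epsilon+\beta hz_\epsilon-h(\Lambda z-w-\kappa w)=(b+\kappa h+O(\epsilon))w .
\]
After division by $\epsilon$ we obtain
\begin{equation}\label{id}
\int_BN(w_\epsilon S+\beta z_\epsilon I)=(b+\kappa h+O(\epsilon))\int_BwS+\Gamma,
\end{equation}
where, by Step 1,
\[
0\le\Gamma=\frac1\epsilon\int_{\partial B}\big(\delta_2S|\nabla w_\epsilon|+\beta\delta_3I|\nabla z_\epsilon|\big)\le CM\eta .
\]

\emph{Step 3. The limit.} By \eqref{id}, $\int_BwS^2\le CM$. Suppose $M\to\infty$ along a sequence. By Step 1, $S/M$ subconverges uniformly on $\bar B$ to a continuous function with maximum $1$. Then $\int_BwS^2\ge cM^2$, a contradiction. So $M$ is bounded.

Testing the first equation of \eqref{inB} with $w$ gives $\beta\int_BwI\le\epsilon\int_Bw(N+h)S$. Hence the left side of \eqref{id} is at most $C\|N\|\int_BwS$. Since $b+\kappa h>0$, this gives $\|N\|\ge c$.

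Every limit of $S^0$ is therefore a nontrivial nonnegative Dirichlet solution of $L_2u=\Lambda u$. So it equals $A'w$ with $A'>0$. Passing to the limit in \eqref{id} gives $A'=A$.
\end{proof}

For $x_*\in\partial B$, let $d_j=\delta_j(x_*)$, and define $\xi,\alpha>0$ by
\begin{equation}\label{xi}
A|\nabla w(x_*)|\,\xi^3=12d_2,\qquad\alpha(\alpha+1)=6d_2/d_3 .
\end{equation}

\begin{lemma}\label{lem:layer}
As $\eta\to0$,
\[
\frac{J(x_*)}{\eta\ell}\longrightarrow F(\xi):=(\alpha+1)\int_0^\infty\frac{s(\xi\tau)}{(1+\tau)^{\alpha+2}}\,d\tau .
\]
\end{lemma}
\begin{proof}
For $y\in\mathbb R^n$, let $t$ be its component along the outer normal to $B$ at $x_*$. Let $\chi$ be the indicator function of $\{t>0\}$. Define
\[
Z(t)=\frac{6d_2}{(t+\xi)^2}\quad(t\ge0),\qquad Z(t)=\frac{6d_2}{\xi^2}-\frac{12d_2}{\xi^3}\,t\quad(t\le0),
\]
so that $d_2Z''=\chi Z^2$ on $\mathbb R$.

\emph{Step 1. A Liouville property.} Suppose that $u$ and $q$ are bounded on $\mathbb R^n$, $q\ge\chi Z$, and $d_j\Delta u=qu$. We claim that $u=0$. The function $u$ is Lipschitz, and Kato's inequality gives $d_j\Delta|u|\ge\chi Z|u|$. The supremum $m(t)$ of the tangential translates of $|u|$ satisfies the same inequality. Thus $m$ is bounded and convex, hence constant. The inequality then forces $m=0$.

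\emph{Step 2. The profile of $S$.} Let $x_\eta\in\partial B$ tend to $x_*$, and put $x=x_\eta+\ell y$ and $\tilde S(y)=S(x)/\ell$. Locally uniformly in $y$, we have $\rho/\ell\to t$, $\ell^2\sigma/\eta\to s(t)$, and $I/\ell\to0$. Also $\ell^3\mu\to\chi$ boundedly and almost everywhere.

By Lemma \ref{lem:in} and interior $W^{2,p}$ estimates, $\tilde S$ subconverges locally uniformly to a nonnegative solution $S_\infty$ of $d_2\Delta S_\infty=\chi S_\infty^2$, and $S_\infty-A|\nabla w(x_*)|t^-$ is bounded. By \eqref{xi}, $S_\infty-Z$ is bounded. Step 1, with $q=\chi(S_\infty+Z)$, gives $S_\infty=Z$.

This argument applies to every convergent sequence $x_\eta$ in $\partial B$. It follows that $S\ge c\ell$ on $\Omega_2$.

\emph{Step 3. The profile of $J$.} On $\Omega_1$ we have $L_3J\le C\epsilon$. Outside $\Omega_1$, if $C_6$ is large,
\[
L_3J\le S(\sigma-\mu J)\le-\eta S/\ell^2<0\qquad\text{wherever }J\ge C_6\eta\ell .
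\]
On $\Omega_2$ we have $\eta S/\ell^2\ge c\eta/\ell$, by Step 2. Since $\epsilon/\eta\to0$, \eqref{bar} yields $J\le C_5\epsilon\omega+C_6\eta\ell$.

Hence $J(x_*+\ell y)/(\eta\ell)$ subconverges locally uniformly to a bounded solution of
\[
d_3\Delta Y=\chi Z\,(Y-s(t))\quad\text{in }\mathbb R^n .
\]
By Step 1, $Y$ equals each of its tangential translates, so $Y=Y(t)$. It is bounded and affine for $t<0$, so $Y'(0)=0$.

For $t>0$, the homogeneous equation has the solutions $e(t)=(t+\xi)^{-\alpha}$ and $(t+\xi)^{\alpha+1}$. So $Y$ is a multiple of $e$ for large $t$. Integrating $d_3(Y'e-Ye')'=-Zse$ over $(0,\infty)$ gives
\[
d_3\alpha\,\xi^{-\alpha-1}Y(0)=6d_2\int_0^\infty s(t)(t+\xi)^{-\alpha-2}\,dt .
\]
By \eqref{xi}, this says $Y(0)=F(\xi)$.
\end{proof}

\subsection{Construction of the endemic equilibria}

The value $F(\xi)$ is an average of $s$ at scale $\xi$. Because $\kappa\neq0$, this scale changes with $h$. We can therefore approximately prescribe $F$ at many values of $h$.

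\begin{theorem}\label{thm:many}
Let $\Omega,\delta_1,\delta_2,\delta_3$ be given, with $\delta_2\not\equiv\delta_3$. For every $R>0$ and every integer $k\ge1$, there are positive constants $\lambda,\beta$ and strictly positive functions $a,\sigma,\mu\in C(\bar\Omega)$ such that $R_0=R$ and \eqref{main} has at least $k$ endemic equilibria.
\end{theorem}
\begin{proof}
\emph{Step 1. The vector coefficients.} Fix $x_*\in\partial B$ and a large $T>1$. Choose $\xi_0,\dots,\xi_{k+1}>T$ such that the intervals $[\xi_j/T,\xi_jT]$ are disjoint. Take the sequence decreasing if $\kappa>0$ and increasing if $\kappa<0$. Let $A_j$ correspond to $\xi_j$ by \eqref{xi}, and put
\[
b=A_0\int_Bw^3,\qquad h_j=\frac{A_j-A_0}{\kappa}\int_Bw^3 .
\]
Then $0=h_0<h_1<\dots<h_{k+1}$, and \eqref{A} gives $A=A_j$ for $h=h_j$.

Choose $s$ with $0\le s\le R+2$, taking on $[\xi_j/T,\xi_jT]$ the value $R$ for $j=0$, the value $2$ for odd $j$, and the value $0$ for even $j\ge2$. The kernel in $F$ is a probability density. So $F(\xi_j)$ differs from the value just assigned by at most $R+2$ times the mass of the kernel outside $[1/T,T]$. For large $T$, the ratio $RF(\xi_j)/F(\xi_0)$ is thus greater than $1$ for odd $j$ and less than $1$ for even $j\ge2$.

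Take $\beta,\mu,\sigma$ from \eqref{coef}. Let $J_0=(L_3+\mu V)^{-1}(\sigma V)$, and let $G_\infty f$ be the constant $Rf(x_*)/J_0(x_*)$. By Lemma \ref{lem:layer}, we can fix $\eta$ so small that
\begin{equation}\label{sign}
(-1)^{j+1}(G_\infty I-h_j)>0\quad\text{for every solution of }(P_{h_j}),\quad1\le j\le k+1 .
\end{equation}

\emph{Step 2. The host coefficients.} Choose positive continuous functions $g_m$ such that the mean of $g_mf$ tends to $G_\infty f$ for every $f\in C(\bar\Omega)$. As the constant $\lambda$ tends to $0$, the operator $\lambda(L_1+\lambda)^{-1}$ converges in norm to the operator of taking the mean. So for sufficiently small constants $\lambda_m>0$ and $a_m=\lambda_mg_m$, the operators $G_m=(L_1+\lambda_m)^{-1}a_m$ converge strongly to $G_\infty$. The convergence is then uniform on compact subsets of $C(\bar\Omega)$.

The positive operator defining $R_0$ maps $1$ to $G_mJ_0$, which tends uniformly to $R$. Hence $R_0\to R$. Multiplying $a_m$ by a factor tending to $1$, we arrange that $R_0=R$ for every $m$.

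\emph{Step 3. Fixed points.} Apply Lemma \ref{lem:map} with $M=h_{k+1}+1$. The map in that lemma involves only the vector coefficients, so it does not depend on $m$. Fix $j\in\{1,\dots,k\}$, and let $\Pi$ be the nearest point projection of $\mathbb R$ onto $[h_j,h_{j+1}]$. On $[h_j,h_{j+1}]\times\mathcal H\times\mathcal U$ consider the map $(h,H,U)\mapsto(h',H',U')$, where
\[
h'=\Pi\Big(h+(-1)^{j+1}\big((G_mI)(x_*)-h\big)\Big),\qquad H'=h+G_mI-(G_mI)(x_*).
\]
The function $I$ ranges over a fixed precompact set, so $\|H'-h\|\to0$ uniformly as $m\to\infty$. Since $h_1>0$, we have $H'\in\mathcal H$ for large $m$. Schauder's theorem gives a fixed point.

Suppose that the fixed point has $h=h_j$ for infinitely many $m$. For these $m$ we have $(-1)^{j+1}((G_mI)(x_*)-h_j)\le0$, and $H\to h_j$ uniformly. A subsequence converges to a solution of $(P_{h_j})$ which violates \eqref{sign}. The case $h=h_{j+1}$ violates \eqref{sign} for $j+1$ in the same way.

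So for large $m$ we have $h_j<h<h_{j+1}$. Then $h'=h$ gives $(G_mI)(x_*)=h$, and $H'=H$ gives $H=G_mI$. Since $(S,I)$ solves $(P_H)$, the triple $(H,S,I)$ is an EE, with $H(x_*)\in(h_j,h_{j+1})$. One large $m$ serves for all $j=1,\dots,k$, and we obtain $k$ distinct EE.
\end{proof}

Theorems \ref{thm:near} and \ref{thm:many} together give the following characterization.

\begin{corollary}
For given $\Omega,\delta_1,\delta_2,\delta_3$, the following are equivalent:
\begin{enumerate}
\item $\delta_2\equiv\delta_3$;
\item the threshold property holds for all $\lambda,a,\sigma,\beta,\mu$;
\item there is no EE whenever $\lambda,a,\sigma,\beta,\mu$ are such that $R_0<1$;
\item there is at most one EE whenever $\lambda,a,\sigma,\beta,\mu$ are such that $R_0>1$.
\end{enumerate}
\end{corollary}

\section{Concluding remarks}

The threshold property survives spatial heterogeneity alone, by \cite{MWW}. It also survives an effect of infection on movement alone, by Theorem \ref{thm:const}. When both are present, it holds if $1/\delta_2-1/\delta_3$ is small in terms of the bounds \eqref{K}. By Theorem \ref{thm:many}, this smallness cannot be made independent of $K$. Moreover, whether infection speeds the vectors up or slows them down, no positive upper bound on $R_0$ alone guarantees eradication.

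We have treated only autonomous coefficients and Neumann conditions, and we have not determined the stability of the equilibria in Theorem \ref{thm:many}. We also do not know whether \eqref{main} can have periodic solutions, as the SIS model does \cite{LSZZ}.

\section{Appendix}

Here we construct a Lyapunov function for the ordinary differential equations obtained from \eqref{main} by dropping the diffusion. The coefficients are constant and $R_0>1$. Let $p=1/R_0$ and $r=1-p$. The positive equilibrium $E^*$ is given by $S^*=p\beta/\mu$, $I^*=r\beta/\mu$, $H^*=aI^*/\lambda$. In the variables $X=S/S^*$, $Y=I/I^*$, $Z=H/H^*$ and $\nu=pX+rY$, the system is
\[
pX'=\beta(\nu-p\nu X-rXZ),\qquad Y'=\beta(XZ-\nu Y),\qquad Z'=\lambda(Y-Z).
\]
Let $Q=Q(Z)$ be the positive root of $Q(p+rQ)=Z$. It is increasing in $Z$, and $Q(1)=1$. Define
\[
\mathcal W=p(X-1-\ln X)+r(Y-1-\ln Y)+\frac{r\beta}{\lambda}\int_1^Z\Big(1-\frac1{Q(\zeta)}\Big)d\zeta .
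\]
The first two terms are the Volterra functions familiar from epidemic models (see, e.g., \cite{Ko}). The third is adapted to the crowding term. Each term is a convex function of one variable, is nonnegative, and vanishes only at $1$.

\begin{lemma}\label{lem:ode}
Let $-\Theta$ be the derivative of $\mathcal W$ along the system. Then $\Theta>0$ on $(0,\infty)^3\setminus\{E^*\}$.
\end{lemma}
\begin{proof}
Put $q=Y/X$, so that $\nu/X=p+rq$. Then
\[
-\Theta/\beta=-(\nu-1)^2+r\Big(1-q+Z-\frac Zq\Big)+r\Big(1-\frac1Q\Big)(Y-Z).
\]
Let $\theta=rq(1/Q-1)/(p+rq)$, so that $\theta>-1$. Since $Y=q\nu/(p+rq)$,
\[
-\Theta/\beta=-(\nu-1)^2-\theta\nu+r\Big(1-q-\frac Zq+\frac ZQ\Big).
\]
We claim that $(\nu-1)^2+\theta\nu\ge\theta/(1+\theta)$, with equality only for $\theta=0$ and $\nu=1$. If $\theta\ge2$, the left side exceeds $1$. If $-1<\theta<2$, it is at least $\theta-\theta^2/4$, while the right side is $\theta-\theta^2/(1+\theta)$. This proves the claim.

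Using $-\theta/(1+\theta)=rq(Q-1)/(pQ+rq)$ and $Z=Q(p+rQ)$, we conclude that
\[
-\Theta/\beta\le r(q-Q)\Big[\frac{p+rQ}{q}-\frac{p+rq}{pQ+rq}\Big]
=-\frac{r(q-Q)^2(p^2+prQ+rq)}{q(pQ+rq)}\le0 .
\]
If $\Theta=0$, then $\theta=0$, $\nu=1$ and $q=Q$. Hence $Q=q=1$, and $X=Y=Z=1$.
\end{proof}

\end{document}
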